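\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\Tl}{\mathbb T}
\newcommand{\Sym}{\R^{2\times2}_{\mathrm{sym}}}
\newcommand{\dE}{\mathsf E}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Sc}{\mathcal S}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\Ad}{\mathcal A}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\weakstar}{\stackrel{*}{\rightharpoonup}}

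\title[From edge dislocations to perfect plasticity]{From edge dislocations to perfect plasticity in the regular triangular lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We let a triangular lattice of linearized springs with plastic slips evolve by viscous gradient flow, under slowly varying boundary data. Edge dislocations nucleate, glide and annihilate, and no rate-independent dissipation is postulated. The crystal is assumed to contain a sparse network of glide lines, which carry dislocation sources and are bordered by thin elastic layers.

We prove that, as the lattice spacing and the viscosity tend to zero, the evolution converges to Prandtl--Reuss perfect plasticity. The yield condition is Schmid's law, and the critical resolved shear stress is exactly the Peierls stress of a single dislocation, namely $\frac1{3\sqrt3}+\frac1{2\pi}$ times the shear modulus.
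\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A crystal yields because its dislocations move. The lattice resists this motion, and the shear stress needed to make an isolated dislocation glide is called the {\it Peierls stress} \cite{HL}. At the scale of a specimen, yielding is described in other terms. The stress is confined to a convex set, given by {\it Schmid's law}; the plastic strain flows along the normal to this set; and the dissipated energy does not depend on the loading rate. A basic aim of the coarse-graining of dislocation models is to deduce the second description from the first.

Here we do so for the planar model of Alicandro, De Luca, Lazzaroni, Palombaro and Ponsiglione \cite{ADLPP}, which follows the eigenstrain formalism of \cite{AO}. A displacement $u$ on the triangular lattice of spacing $\ep$ and a lattice-valued slip field $s$ have energy
\[
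F_\ep(u,s)=\frac1{2\ep^2}\sum_{|i-j|=\ep}\big((u(j)-u(i)-s(i,j))\cdot(j-i)\big)^2 ,
\]
and dislocations are the triangles around which $s$ has nonzero circulation. We adopt the volume preserving constraint on $s$ proposed in \cite[Section 4]{ADLPP}. Minimizing over $s$ leaves a piecewise quadratic multi-well energy of $u$. We place a linear dashpot in parallel with each spring and move the boundary slowly. The system so obtained is a viscous gradient flow. It has no internal variable with memory, and no law of motion is prescribed for its dislocations.

The static coarse-graining of dislocation energies is well developed. The $\Gamma$-limit of $F_\ep$ for finitely many dislocations is computed in \cite{ADLPP}; see \cite{ADPP} for a nonlinear lattice, \cite{CGO} for three dimensions, \cite{GLP} for strain gradient energies and \cite{LL,FGS} for grain boundaries. These results identify stored energies, and do not provide a flow rule. Upscalings of viscous dislocation dynamics lead to rate-dependent equations \cite{EIM,GMPS}. Rate-independent models are obtained in \cite{MPS,Ri,He}, where a rate-independent dissipation is assigned from the outset to each dislocation or spring. The pinning of finitely many screw dislocations by the lattice is proved in \cite{HO,ADGP}. The result closest to ours is that of Mielke and Truskinovsky \cite{MT}, who, following \cite{PT}, derived rate-independent plasticity from a one-dimensional chain of bistable viscoelastic springs. A chain has no dislocations. Planar lattices with periodic piecewise quadratic potentials do have them, and were studied numerically by Salman and Truskinovsky \cite{ST}.

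Our main result, Theorem \ref{mainthm}, states that the lattice evolution converges to a quasistatic evolution of Prandtl--Reuss plasticity in the sense of \cite{Su,DDM}. In units of the shear modulus, the yield condition requires the three resolved shear stresses to be bounded by
\[
\sigma_P=\frac1{3\sqrt3}+\frac1{2\pi}\approx0.352 .
\]
This is the Peierls stress of the model. It is smaller than the stress $1/\sqrt3\approx0.577$ at which a triangle changes well, so it cannot be read off from the potential of a single triangle. The stress converges strongly at every time, and the viscous dissipation converges to the plastic dissipation. The loading path is arbitrary, the three slip systems act together, and no bound is imposed on the number of dislocations. To our knowledge, this is the first derivation of the Prandtl--Reuss equations from the dynamics of a lattice with dislocations.

The proof rests on two independent estimates which produce the same constant. The first is dynamic: each elementary slip releases at least the energy $(\sigma_P-o(1))\ep^2$, whatever the arrangement of the dislocations (Lemma \ref{lm:diss}). The second is static: a glide line with sources cannot sustain a mean shear stress above $\sigma_P$ (Lemma \ref{lm:yield}). It follows from a maximum principle in which a second difference of the slip, being a positive integer, is at least one. This gain is exactly the gap between $1/\sqrt3$ and $\sigma_P$. The correctors used there are in the spirit of the perturbed test function method \cite{Ev}, and the final passage to the limit follows the scheme of \cite{DDM,MRS}.

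The second estimate needs a structural assumption, \eqref{GL} below. As in discrete dislocation plasticity \cite{VN}, the crystal contains well separated glide lines carrying sources; moreover, slip is forbidden in a layer around these lines. The assumption concerns a vanishing fraction of the triangles, and all the others may slip in every direction. Some sources are necessary. We do not know whether the layers can be removed; without \eqref{GL} we prove only that there is no macroscopic flow below $\sigma_P$ (see Section \ref{sc:final}).

\bigskip
\paragraph{\bf Notation.}
We write $\{e_1,e_2\}$ for the canonical basis of $\R^2$, $a^\perp=(-a_2,a_1)$ and $a\odot b=\frac12(a\otimes b+b\otimes a)$. The symmetric distributional gradient of $u$ is $Eu$. For a sequence $n:\Z\to\R$ we set $\Delta_jn_i=n_{i+j}+n_{i-j}-2n_i$ and $\hat n(k)=\sum_jn_je^{-\im jk}$. The notation $a\ll b$ means that $a/b\to0$ as $\ep\to0$. The letters $c,C$ denote positive constants independent of $\ep$, and estimates in time are uniform on bounded intervals.

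\section{The model and the main result}\label{sc:model}

\paragraph{\bf Reference lattice.}
Let $\xi_1=e_1$, $\xi_2=(-\frac12,\frac{\sqrt3}2)$, $\xi_3=(-\frac12,-\frac{\sqrt3}2)$, $\nu=-\xi_3$ and $\Tl=\Z e_1+\Z\nu$. For $x\in\Tl$, the {\it cell} $x$ is the upward triangle $T_x=\ep(x+\mathrm{conv}\{0,e_1,\nu\})$. Every bond of $\ep\Tl$ is a side of exactly one cell.

We endow $\Sym$ with the scalar product given by the isotropic elasticity tensor $\C$ with unit Lam\'e parameters,
\begin{equation}\label{scalar}
\langle A,B\rangle:=\C A:B=\operatorname{tr}A\operatorname{tr}B+2A:B=\frac83\sum_{\alpha=1}^3(A\xi_\alpha\cdot\xi_\alpha)(B\xi_\alpha\cdot\xi_\alpha),\qquad |A|^2:=\langle A,A\rangle .
\end{equation}
Let $\Omega\subset\R^2$ be a bounded connected open set of class $C^2$, let $X_\ep=\{x\in\Tl:\dist(\ep x,\Omega)\le2\ep\}$, and put $\gamma=2/\sqrt3$. For fields $A,B:X_\ep\to\Sym$ we set
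\[
(A,B)_\ep:=\frac{\ep^2}\gamma\sum_{x\in X_\ep}\langle A_x,B_x\rangle,\qquad\|A\|_\ep^2:=(A,A)_\ep .
\]
We identify $A$ with the function equal to $A_x$ on the rhombus $\ep(x+[0,1)e_1+[0,1)\nu)$, whose area is $\ep^2/\gamma$, and to zero outside these rhombi.

\bigskip
\paragraph{\bf Displacement and plastic slip.}
Given $u:\ep\Tl\to\R^2$, we denote by $\tilde u$ its piecewise affine interpolation and by $\dE_xu$ the value of $E\tilde u$ on $T_x$. Thus $\dE_xu\,\xi_\alpha\cdot\xi_\alpha$ is the linearized relative elongation of the side of $T_x$ parallel to $\xi_\alpha$. Let $V_\ep$ be the space of displacements vanishing at the nodes outside $\Omega$. By Korn's inequality, $\dE$ is injective on $V_\ep$.

If a vertex of a cell slides by $\ep\xi_\alpha$, parallel to the opposite side, the cell undergoes the strain
\[
M_\alpha:=\gamma\,\xi_\alpha\odot\xi_\alpha^\perp .
\]
We have $|M_\alpha|=\gamma$ and $M_1+M_2+M_3=0$, so that $\mathcal L:=\Z M_1+\Z M_2$ is a regular triangular lattice in the plane of trace free symmetric matrices. Integers $n^\alpha_x$ define the slip field $s(i,j)=\gamma\sum_\alpha n_x^\alpha(\xi_\alpha^\perp\cdot(j-i))\xi_\alpha\in\ep\Tl$ on the sides of $T_x$. It satisfies the volume constraint of \cite{ADLPP} on each cell, and its dislocations lie in the downward triangles. By \eqref{scalar}, the cell $x$ contributes $\frac38\ep^2|\dE_xu-z_x|^2$ to $F_\ep(u,s)$, where $z_x=\sum_\alpha n^\alpha_xM_\alpha\in\mathcal L$. We shall work directly with the {\it plastic strain} $z$.

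\bigskip
\paragraph{\bf Glide lines and sources.}
Let $R,\ell,r,h\in\N$ and $\delta>0$ depend on $\ep$, with $h\in2\ell\N$ and
\begin{equation}\label{scales}
1\ll R\ll\ell,\qquad \ell^2\sqrt h\ll r\ll h\ll\frac1\ep,\qquad\delta\ll\frac1{hr}.
\end{equation}
For example, given any $\delta\to0$, one can take $R=\lfloor\sqrt\ell\rfloor$, $r=\ell^8$, $h=\ell^{10}$, with $\ell$ even and diverging slowly enough. The {\it glide lines} and the {\it sources} of direction $\xi_\alpha$ form the sets
\[
\G_\alpha:=h\Tl+\Z\xi_\alpha,\qquad\Sc_\alpha:=h\Tl+\{i\xi_\alpha:i\in\Z,\ \dist(i,\ell+2\ell\Z)\le R\}.
\]
Lines of different directions cross at the points of $h\Tl$. Set $\G=\G_1\cup\G_2\cup\G_3$.

Each cell has a set $Z_x$ of available plastic strains. A cell is {\it interior} if $\dist(\ep x,\R^2\setminus\Omega)>\ep h$; for the other cells $Z_x=\{0\}$. For interior cells $Z_x$ is one of the sets $\{0\}$, $\Z M_\alpha$, $\mathcal L$, $\R M_\alpha$. In the last case the cell is called {\it soft}: it offers no elastic resistance to sliding along $\xi_\alpha$. We assume that the interior cells satisfy
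\begin{equation}\label{GL}\tag{GL}
\begin{aligned}
&Z_x=\R M_\alpha\ \text{ on }\Sc_\alpha,\qquad Z_x=\Z M_\alpha\ \text{ on }\G_\alpha\setminus(\Sc_\alpha\cup h\Tl),\qquad Z_x=\mathcal L\ \text{ on }h\Tl,\\
&Z_x=\{0\}\ \text{ if }0<\dist(x,\G)\le r,\qquad x\text{ is not soft if }\dist(x,\G)>r .
\end{aligned}
\end{equation}
A source is thus a short freely sliding segment, whose tips concentrate the stress and emit dislocations. At distance larger than $r$ from $\G$ one may take $Z_x=\{0\}$, confining slip to the glide lines. One may also take $Z_x=\mathcal L$ there, and then all but a fraction $O(r/h+\ep h)$ of the cells are unconstrained.

\bigskip
\paragraph{\bf The evolution and the main result.}
The energy of a displacement is
\[
\E_\ep(u):=\min\Big\{\frac12\|\dE u-z\|_\ep^2:\ z_x\in Z_x\text{ for every }x\in X_\ep\Big\}.
\]
Fix a boundary datum $w\in C^\infty([0,\infty)\times\R^2;\R^2)$ with $w(0)=0$. An {\it evolution} is a pair $(u,z)$ such that $u-w$ is locally Lipschitz in time with values in $V_\ep$, $z$ is measurable, $z_x(t)$ is a point of $Z_x$ nearest to $\dE_xu(t)$, and for a.e.\ $t$
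\begin{equation}\label{flow}
(\dE u-z+\delta\,\dE\dot u,\dE v)_\ep=0\qquad\text{for every }v\in V_\ep .
\end{equation}
This is the gradient flow of $\E_\ep$ with Kelvin--Voigt viscosity, and $\delta$ is the ratio of the relaxation time to the loading time. We set
\[
A:=\dE u-z+\delta\,\dE\dot u,
\]
so that $\C A$ is the total stress, elastic plus viscous.

An evolution is {\it simple} if, after a modification on a null set of times, the non-soft components of $z$ are piecewise constant with locally finitely many jumps, and at each jump exactly one of them changes, by one of the matrices $\pm M_\alpha$. Between jumps $u$ then solves a linear differential equation with smooth data. We take $z$ and $\dot u$ right continuous, and denote by $N(t)$ the number of jumps in $(0,t]$.

\begin{proposition}\label{prop:ex}
For Lebesgue-a.e.\ $u^0\in V_\ep$ there is an evolution on $[0,\infty)$ with $u(0)=u^0$, and every such evolution is simple.
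\end{proposition}

The yield set of the limit problem is
\begin{equation}\label{defK}
K:=\{\sigma\in\Sym:\ |\sigma\xi_\alpha\cdot\xi_\alpha^\perp|\le\sigma_P\ \text{ for }\alpha=1,2,3\},\qquad\sigma_P:=\frac1{3\sqrt3}+\frac1{2\pi}.
\end{equation}
The class $\Ad(w)$ of admissible triples, the dissipation $\DD$ and the Prandtl--Reuss evolutions associated with $\C$ and $K$ are recalled in Section \ref{sc:cont}.

\begin{theorem}\label{mainthm}
Assume \eqref{scales} and \eqref{GL}, and let $(u_\ep,z_\ep)$ be simple evolutions on $[0,\infty)$ with $\E_\ep(u_\ep(0))\to0$.
\begin{itemize}
\item[(i)] (Compactness) Every sequence $\ep\to0$ has a subsequence along which, for every $t\ge0$,
\[
z_\ep(t)-z_\ep(0)\weakstar p(t)\ \text{ as measures on }\overline\Omega,\qquad A_\ep(t)\rightharpoonup e(t)\ \text{ in }L^2(\Omega),
\]
where $(u(t),e(t),p(t))\in\Ad(w(t))$ for a unique $u(t)$.
\item[(ii)] (Yield condition and flow rule) The limit $(u,e,p)$ is a Prandtl--Reuss evolution with yield set $K$, starting from $(0,0,0)$.
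\item[(iii)] (Strong convergence and dissipation) For every $t\ge0$, both $A_\ep(t)$ and $\dE u_\ep(t)-z_\ep(t)$ converge to $e(t)$ in $L^2(\Omega)$, $\tilde u_\ep(t)-\tilde u_\ep(0)\to u(t)$ in $L^1(\Omega)$, and
\begin{equation}\label{dissconv}
\lim_{\ep\to0}\ \delta\int_0^t\|\dE\dot u_\ep\|_\ep^2\ud s=\lim_{\ep\to0}\ \sigma_P\,\ep^2N_\ep(t)=\DD(p;0,t).
\end{equation}
The convergence to $e(t)$ and \eqref{dissconv} hold without passing to a subsequence.
\end{itemize}
\end{theorem}

The initial state may contain any family of dislocations with vanishing total energy. That $\sigma_P$ is the Peierls stress is shown in Remark \ref{rm:peierls}.

\section{The continuum case}\label{sc:cont}

We recall what we need from \cite{DDM}. The set $K$ in \eqref{defK} is the sum of $\R\,\mathrm{Id}$ and a regular hexagon of trace free matrices, so it fits the framework of that paper.

Given $w\in H^1(\Omega;\R^2)$, let $\Ad(w)$ be the set of triples $(u,e,p)$, with $u\in BD(\Omega)$, $e\in L^2(\Omega;\Sym)$ and $p$ a bounded trace free $\Sym$-valued measure on $\overline\Omega$, such that
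\[
Eu=e+p\ \text{ in }\Omega,\qquad p=(w-u)\odot n_\Omega\,\mathcal H^1\ \text{ on }\partial\Omega,
\]
where $n_\Omega$ is the outer normal. Equivalently, the extension $v$ of $u-w$ by zero satisfies
\begin{equation}\label{ext}
Ev=(e-Ew)\mathbf 1_\Omega+p\quad\text{in }\R^2 .
\end{equation}
Let $H(q)=\sup_{\sigma\in K}\sigma:q$, and set
\[
\QQ(e)=\frac12\int_\Omega\C e:e\ud x,\qquad\HH(p)=\int_{\overline\Omega}H\Big(\frac{\mathrm dp}{\mathrm d|p|}\Big)\ud|p|,\qquad\DD(p;s,t)=\sup\sum_j\HH(p(t_j)-p(t_{j-1})),
\]
the supremum being taken over the finite partitions of $[s,t]$. The functional $\HH$ is subadditive and weakly$^*$ lower semicontinuous.

A {\it Prandtl--Reuss evolution} is a map $t\mapsto(u(t),e(t),p(t))\in\Ad(w(t))$ such that, with $\sigma=\C e$, for every $t$
\begin{gather}
\QQ(e(t))\le\QQ(e')+\HH(p'-p(t))\qquad\text{for every }(u',e',p')\in\Ad(w(t)),\label{stab}\\
\QQ(e(t))+\DD(p;0,t)=\QQ(e(0))+\WW(t),\qquad\WW(t):=\int_0^t\!\!\int_\Omega\sigma:E\dot w\ud x\ud s .\label{bal}
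\end{gather}
By \cite[Section 6]{DDM}, this is the weak form of the system
\[
Eu=e+p,\qquad\operatorname{Div}\sigma=0,\qquad\sigma\in K,\qquad\dot p\in N_K(\sigma),
\]
where $N_K$ is the normal cone. We call $\sigma\in L^2(\Omega;\Sym)$ {\it admissible} if $\operatorname{Div}\sigma=0$ and $\sigma\in K$ a.e.\ in $\Omega$.

\begin{theorem}[{\cite[Sections 2.3 and 5]{DDM}}]\label{thmcont}
\leavevmode
\begin{itemize}
\item[(i)] (Duality) If $\sigma$ is admissible and $(u,e,p)\in\Ad(w)$, then $\int_\Omega\sigma:(Ew-e)\ud x\le\HH(p)$.
\item[(ii)] (Uniqueness) Two Prandtl--Reuss evolutions with the same boundary datum and the same initial state have the same elastic strain at every time.
\end{itemize}
\end{theorem}

Let $(u,e,p)\in\Ad(w)$ and $(u',e',p')\in\Ad(w')$, with $\sigma=\C e$ admissible. Applying (i) to the difference of the two triples, we find
\begin{equation}\label{dual}
\QQ(e')-\QQ(e)+\HH(p'-p)\ge\QQ(e'-e)+\int_\Omega\sigma:(Ew'-Ew)\ud x .
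\end{equation}
In particular, \eqref{stab} holds whenever $\sigma(t)$ is admissible.

\section{Proof of the main result}

\subsection{Preliminary results}

The first three lemmas concern a single glide line. Strains are invariant under the rescaling $u\mapsto u(\ep\,\cdot)/\ep$, so we state these lemmas on the lattice of unit spacing. The rotation by $2\pi/3$ about the barycenter of $T_0$ permutes the cells and the three slip systems, so it is enough to consider the direction $\xi_1=e_1$.

For $n:\Z\to\R$, let $[n]$ be the field equal to $n_iM_1$ on the cell $ie_1$ and to zero off this row. For a field $A$ we set
\[
\tau_x(A):=\gamma^{-2}\langle A_x,M_1\rangle=\gamma^{-1}(\C A_x)_{12},\qquad\tau_i(A):=\tau_{ie_1}(A).
\]
In $\ell^2(\Tl;\Sym)$, let $P$ be the orthogonal projection onto the orthogonal complement of the strains of finitely supported displacements. A slip $n\in\ell^2(\Z)$ induces the elastic strain $-P[n]$, and we define
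\begin{equation}\label{defL}
\Lambda n:=(\tau_i(P[n]))_{i\in\Z},\qquad\text{so that}\qquad\|P[n]\|_{\ell^2}^2=\gamma^2\sum_in_i\,\Lambda n_i .
\end{equation}
Finally, let
\[
\kappa:=\frac23-\frac{\sqrt3}{2\pi},\qquad\theta:=\frac{1-\kappa}2,\qquad\text{so that}\qquad\sigma_P=\gamma\theta .
\]

\begin{lemma}\label{lm:kernel}
The operator $\Lambda$ is the Fourier multiplier with symbol
\begin{equation}\label{symbol}
\lambda(k)=\frac{(9-W)\sqrt{W-3}\,\sqrt{W+5}}{8W},\qquad W=\sqrt{17-8\cos k}.
\end{equation}
In particular $c|k|\le\lambda(k)\le C|k|$ on $[-\pi,\pi]$. Moreover,
\begin{equation}\label{kernel}
\Lambda n=-\sum_{j\ge1}a_j\Delta_jn,\qquad\text{with}\qquad\frac c{j^2}\le a_j\le\frac C{j^2}\quad\text{and}\quad\sum_{j\ge1}a_j=\frac\kappa2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{scalar}, the map $A\mapsto\sqrt{8/3}\,(A\xi_\alpha\cdot\xi_\alpha)_\alpha$ identifies fields isometrically with functions on the bonds. We take the Fourier transform with wave vector $(k,k')$, $0<k<2\pi$, attaching each bond to its midpoint. Put $a=k/4$, $b=\sqrt3k'/4$ and
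\[
s_1=\sin2a,\qquad s_2=\sin(b-a),\qquad s_3=-\sin(b+a).
\]
The elongations of a displacement $v$ have transform $(2\im s_\alpha\,\xi_\alpha\cdot\hat v)_\alpha$. Since $\xi_1+\xi_2+\xi_3=0$, for a.e.\ wave vector $P$ acts as the projection onto $\omega=(s_2s_3,s_1s_3,s_1s_2)$. The elongations of $M_1$ are $(0,-\frac12,\frac12)$, so the transform of $[n]/\gamma$ is $\hat n(k)(0,-e^{-\im a},e^{\im a})/\sqrt2$, up to a factor of modulus one. By \eqref{defL},
\[
\lambda(k)=\frac1\pi\int_{-\pi/2}^{\pi/2}\frac{|\omega_3e^{\im a}-\omega_2e^{-\im a}|^2}{2|\omega|^2}\ud b .
\]
With $S=\sin^2a$, $S'=\cos^2a$, $B=\sqrt{1+8S}$, $B'=\sqrt{1+8S'}$ and $y=\tan b$, we have
\begin{align*}
|\omega_3e^{\im a}-\omega_2e^{-\im a}|^2&=16SS'(S'^2y^2+S^2)\cos^2b,\\
|\omega|^2&=(S'^2B^2y^4+6SS'y^2+S^2B'^2)\cos^4b .
\end{align*}
The substitution $y=\sqrt{S/S'}\,x$ gives
\[
\lambda(k)=\frac{8\sqrt{SS'}}\pi\int_\R\frac{S'x^2+S}{B^2x^4+6x^2+B'^2}\ud x=\frac{8\sqrt{SS'}}{\sqrt{6+2BB'}}\Big(\frac{S'}B+\frac S{B'}\Big).
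\]
Now $BB'=W$, $B^2+B'^2=10$ and $64SS'=W^2-9$. The last bracket therefore equals $(9-W)\sqrt{10+2W}/(8W)$, and \eqref{symbol} follows.

Let $a_j=-\frac1\pi\int_0^\pi\lambda(k)\cos jk\ud k$. On $[0,\pi]$ we substitute $W=1+4\cos\vartheta$, with $0\le\vartheta\le\pi/3$. Then $\cos k=2-\cos\vartheta-2\cos^2\vartheta$ and $\lambda\,|\mathrm dk|=(2-\cos\vartheta)\,|\mathrm d\vartheta|$. Hence
\begin{equation}\label{twocoef}
\frac1\pi\int_0^\pi\lambda\ud k=\kappa,\qquad a_1=-\frac1\pi\int_0^{\pi/3}(4-4\cos\vartheta-3\cos^2\vartheta+2\cos^3\vartheta)\ud\vartheta=\frac{13\sqrt3}{8\pi}-\frac56>0 .
\end{equation}

In the half-strip $\{0<\operatorname{Re}k<2\pi,\ \operatorname{Im}k>0\}$ we have $W^2-9=16\sin^2(k/2)\notin(-\infty,0]$. So \eqref{symbol}, with principal roots, is holomorphic there, and $\lambda(2\pi-\bar k)=\overline{\lambda(k)}$. It grows like $e^{\operatorname{Im}k/2}$, and has inverse square root singularities at the two boundary points of height $\log4$. Moving the contour onto the vertical sides, for $j\ge1$ we obtain
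\[
a_j=\frac1\pi\int_0^\infty g(y)e^{-jy}\ud y,\qquad g(y):=\operatorname{Im}\lambda(0^++\im y).
\]
For $y<\log4$ we have $0<W<3$ and $g=(9-W)\sqrt{(3-W)(W+5)}/(8W)>0$. For $y>\log4$ we have $W=\im V$ with $V>0$. Then $\sqrt{W-3}\sqrt{W+5}=X+\im Y$ with $Y>0$ and $XY=V$, so that $g=-(Y+9X/V)/8<0$. It follows that $4^ja_j$ increases with $j$, and $a_j>0$ by \eqref{twocoef}. Since $g(y)\sim y/\sqrt3$ as $y\to0$, we also have $j^2a_j\to1/(\sqrt3\pi)$. Finally, $\lambda(0)=0$ gives $\lambda(k)=2\sum_{j\geq1} a_j(1-\cos jk)$, and \eqref{kernel} follows.
\end{proof}

\begin{remark}\label{rm:peierls}
Consider a single dislocation on a glide line of the infinite lattice: $n_i=1$ for $i\le0$ and $n_i=0$ for $i>0$. Under a remote shear stress $\gamma\bar\tau$ one has $\tau_i=\bar\tau-\Lambda n_i$, where $\Lambda n$ is given by \eqref{kernel}. The extreme values are $\tau_1=\bar\tau+\kappa/2$ and $\tau_0=\bar\tau-\kappa/2$. The dislocation can stay at rest if and only if $|\tau_i|\le\frac12$ for every $i$, that is, $|\gamma\bar\tau|\le\gamma\theta=\sigma_P$. This way of computing the Peierls stress for piecewise quadratic potentials is classical \cite{Sa,CF}.
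\end{remark}

Let $Q_\rho=\{ie_1+q\nu\in\Tl:|i|,|q|\le\rho\}$. We say that a field $A$ is {\it equilibrated in} $Q_\rho$ if $\sum_x\langle A_x,\dE_xv\rangle=0$ for every $v$ supported in $Q_{\rho-1}$. The next lemma shows that the slip on a freely sliding line is nearly affine.

\begin{lemma}\label{lm:reg}
\leavevmode
\begin{itemize}
\item[(a)] If $A=\dE u-[n]$ in $ie_1+Q_2$, then $|n_{i+1}-n_i|\le C\sum_{x\in ie_1+Q_2}|A_x|$.
\item[(b)] Let $\rho$ be large. Assume that $A=\dE u-[n]$ in $Q_\rho$, that $A$ is equilibrated in $Q_\rho$, and that $\tau_i(A)=0$ for $|i|\le\rho$. Then $|\Delta_1n_i|\le C\rho^{-3/2}\|A\|_{\ell^2(Q_\rho)}$ for $|i|\le\rho/5$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider the hexagon formed by the six triangles around the node $(i+1)e_1$. Take the sum of the elongations of its six sides minus the sum over its six spokes. This quantity vanishes for $\dE u$, since at each node the unit forces along the bonds balance. For $[n]$ it equals $n_i-n_{i+1}$. This proves (a).

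To prove (b), write $Df=f(\cdot+e_1)-f$ and $\|A\|=\|A\|_{\ell^2(Q_\rho)}$. We claim that
\begin{equation}\label{cacc}
\|DA\|_{\ell^2(Q_{\rho/2})}\le C\rho^{-1}\|A\|.
\end{equation}
We may assume $\rho\in\N$. Let $U^+$ and $U^-$ be the parallelograms of the points $ie_1+q\nu\in\R^2$ with $|i|<\rho-1$ and, respectively, $1<q<\rho-1$ and $1-\rho<q<0$. The elongations of $[n]$ vanish on all bonds in their closures, so $\|E\tilde u\|_{L^2(U^\pm)}\le C\|A\|$. By the Korn and trace inequalities there are maps $\varrho^\pm(x)=c^\pm+\omega^\pm x^\perp$ such that
\[
\|\nabla(\tilde u-\varrho^\pm)\|_{L^2(U^\pm)}+\rho^{-1/2}\|\tilde u-\varrho^\pm\|_{L^2(\partial U^\pm)}\le C\|A\|.
\]
Since $(M_1)_{22}=0$, we have
\[
(A_{ie_1})_{22}=\gamma\big(u_2(ie_1+\nu)-\tfrac12u_2(ie_1)-\tfrac12u_2((i+1)e_1)\big).
\]
Hence the affine sequence $c^+_2-c^-_2+(\omega^+-\omega^-)(i+\frac12)$ has $\ell^2$ norm at most $C\rho^{1/2}\|A\|$ on $\{|i|\le\rho/2\}$. This forces $|\omega^+-\omega^-|\le C\|A\|/\rho$. Therefore $v:=Du-\omega^+e_2$ satisfies $\|v\|_{\ell^2(Q_{\rho-2})}\le C\|A\|$.

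The field $B:=DA=\dE v-[Dn]$ is equilibrated in $Q_{\rho-1}$, and is orthogonal to $M_1$ on the slipping row. Thus $\langle B_x,\dE_xv\rangle=|B_x|^2$ and $|B_x|\le C\bar v_x$, where $\bar v_x$ is the maximum of $|v|$ on the vertices of $T_x$. Let $\chi\ge0$ be a cut-off function equal to $1$ on $Q_{\rho/2}$, supported in $Q_{3\rho/4}$, with Lipschitz constant $C/\rho$. Testing with $\chi^2v$ gives
\[
\sum_x\chi^2(x)|B_x|^2\le C\sum_{x\in Q_{4\rho/5}}|B_x|\Big(\frac{\chi(x)}\rho+\frac1{\rho^2}\Big)\bar v_x\le\frac12\sum_x\chi^2(x)|B_x|^2+\frac C{\rho^2}\|A\|^2,
\]
which is \eqref{cacc}.

The field $DA$ satisfies the assumptions of (b) in $Q_{\rho/2}$, so $\|D^2A\|_{\ell^2(Q_{\rho/4})}\le C\rho^{-2}\|A\|$. Let $I=\{|i|\le\rho/4-2\}$. Applying (a) to $DA$ and $D^2A$, we get $\|D^2n\|_{\ell^2(I)}\le C\rho^{-1}\|A\|$ and $\|D^3n\|_{\ell^2(I)}\le C\rho^{-2}\|A\|$. We conclude by the inequality $\max_I|f|\le C(\rho^{-1/2}\|f\|_{\ell^2(I)}+\rho^{1/2}\|Df\|_{\ell^2(I)})$ with $f=D^2n$.
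\end{proof}

We come to the static estimate. It improves the pointwise bound $\frac12$ on the shear to the bound $\theta$ on its mean.

\begin{lemma}\label{lm:yield}
Let $R,\ell,r,h$ satisfy \eqref{scales}, and fix $L\ge1$ and $0<\eta<\frac12$. The following holds for $\ep$ small, depending on $L$ and $\eta$. Let $i_*\in\Z$ and $d_i=\dist(i,i_*+2\ell\Z)$. Let $A=\dE u-[n]$ in $Q_r$ be equilibrated in $Q_r$, with $\|A\|^2_{\ell^2(Q_r)}\le Lhr$. Assume that for $|i|\le r$
\[
|\tau_i(A)|\le\eta\ \text{ if }d_i\le R,\qquad\qquad n_i\in\Z\ \text{ and }\ |\tau_i(A)|\le\tfrac12+\eta\ \text{ if }d_i>R .
\]
Then, with $J=\{i\in\Z:|i|\le r/20\}$,
\[
\Big|\frac1{\#J}\sum_{i\in J}\tau_i(A)\Big|\le\theta+2\eta .
\]
\end{lemma}

\begin{proof}
By symmetry it suffices to prove the upper bound. The errors $o(1)$ below are uniform in $A$ and $i_*$.

{\it Step 1: a potential with almost integer second differences.} Define $f_i=\tau_i(A)$ and $f_{i+2r+1}=-\tau_i(A)$ for $|i|\le r$, and $f=0$ elsewhere. Then $|f|\le1$ and $\sum_if_i=0$, so that $\|f\|^2_{\ell^2}\le Cr$ and $|\hat f(k)|\le Cr^2|k|$. Hence $g:=\Lambda^{-1}f\in\ell^2$. Splitting the integral at $|k|=1/r$, we find
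\[
\|P[g]\|_{\ell^2}^2=\frac{\gamma^2}{2\pi}\int_{-\pi}^\pi\frac{|\hat f|^2}\lambda\ud k\le Cr^2 .
\]
The field $[g]-P[g]$ is a limit of strains, so on the finite set $Q_r$ it equals $\dE u'$ for some $u'$. Thus $A-P[g]=\dE(u+u')-[n+g]$ in $Q_r$. This field is equilibrated in $Q_r$, and $\tau_i(A-P[g])=0$ for $|i|\le r$. By Lemma \ref{lm:reg}(b),
\[
|\Delta_1(n+g)_i|\le C\sqrt{Lh}/r\qquad\text{for }|i|\le r/5 .
\]
Now set
\[
m:=h^{1/2}r^{-3/2},\qquad v:=(m+\Lambda)^{-1}f\in\ell^2 .
\]
The sequence $v$ vanishes at infinity and $a_j>0$, so the maximum principle gives $|mv|\le1$. Moreover $g-v=m\Lambda^{-1}(m+\Lambda)^{-1}f$, whence $\|\Delta_1(g-v)\|_{\ell^2}\le Cm\|f\|_{\ell^2}\le C\sqrt h/r$. Since $\Delta_j$ is a sum of $j^2$ translates of $\Delta_1$, we obtain, with $\beta:=C\sqrt{Lh}/r$,
\begin{equation}\label{almost}
|\Delta_j(n+v)_i|\le\beta j^2\qquad\text{for }|i|\le r/10,\quad1\le j\le r/10 .
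\end{equation}
By \eqref{scales} we have $\beta\ell^2\to0$, $mR\to0$ and $mr\to\infty$.

{\it Step 2: correctors.} Fix a smooth $\Theta:\R\to[0,1]$, equal to $0$ on $[-\frac1{20},\frac1{20}]$ and to $1$ outside $[-\frac1{10},\frac1{10}]$. Set
\[
\phi_i=\frac3m\Theta\Big(\frac ir\Big),\qquad\psi_i=2\beta(\ell-d_i)^2,\qquad b_i=\frac{c_0}R(R^2-d_i^2)_+ .
\]
We have $|\Delta_j\phi|\le Cm^{-1}\min\{j^2/r^2,1\}$, which is at most $\beta j^2$ for small $\ep$, and $0\le\psi\le2\beta\ell^2$. By \eqref{kernel},
\begin{equation}\label{small}
\sum_{j\geq1}a_j\big(|\Delta_j\phi|+|\Delta_j\psi|\big)\le\frac C{mr}+C\beta\ell^2=o(1).
\end{equation}
The sequence $b_i+c_0i^2/R$ is convex and $0\le b\le c_0R$, so $\Delta_jb\ge-2c_0\min\{j^2/R,R\}$. We can therefore fix an absolute constant $c_0>0$ such that $\sum_ja_j\Delta_jb\ge-\theta$ on $\Z$.

{\it Step 3: the maximum principle.} Let $U=v-\phi+\psi+b$. We have $mU\ge-1$ on $J$ and $mU_i\le-2+o(1)$ for $|i|>r/10$. So $U$ attains its maximum over $\Z$ at a point $i$ with $|i|\le r/10$. At this point
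\begin{equation}\label{max}
-\Delta_jv_i\ge\Delta_j(b+\psi-\phi)_i\ \text{ for every }j\geq 1,\qquad mv_i=\tau_i(A)+\sum_{j\geq1}a_j\Delta_jv_i .
\end{equation}
We claim that $mv_i\le\theta+\eta+o(1)$. There are three cases.

If $d_i\le R$, then $\tau_i(A)\le\eta$, and the claim follows from \eqref{small}, \eqref{max} and the choice of $c_0$.

If $R<d_i\le R+\sqrt R$, then $b_i=0$, so that $\Delta_jb_i\ge0$ for all $j$. For $2\sqrt R\le j\le R$, one of the points $i\pm j$ has $d_{i\pm j}\le R-j/2$, whence $\Delta_jb_i\ge c_0j/2$. Thus $\sum_ja_j\Delta_jb_i\ge c\log R\to\infty$, and the claim follows again.

Finally, let $d_i>R+\sqrt R$. Again $\Delta_jb_i\ge0$ for all $j$. For $j\le\sqrt R$ we have $\Delta_j\psi_i=4\beta j^2$, so \eqref{max} gives $-\Delta_jv_i\ge3\beta j^2$. Then $\Delta_jn_i>0$ by \eqref{almost}. But $n_i$ and $n_{i\pm j}$ are integers, and therefore $\Delta_jn_i\ge1$. Using \eqref{almost} once more,
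\[
-\Delta_jv_i\ge1-\beta R=1-o(1)\qquad\text{for }1\le j\le\sqrt R .
\]
For larger $j$ we use \eqref{max} and \eqref{small}. Since $\sum_ja_j=\kappa/2$, we get $mv_i\le\frac12+\eta-\frac\kappa2+o(1)$, which is the claim.

{\it Step 4: conclusion.} On $J$ we have $mv\le mU\le mU_i\le mv_i+o(1)\le\theta+\eta+o(1)$. The Fourier transform of $\mathbf 1_J$ is bounded by $C/|k|$, so $\|\Lambda(m+\Lambda)^{-1}\mathbf 1_J\|_{\ell^2}^2\le C/m$. Hence
\[
\Big|\sum_{J}(f-mv)\Big|=\Big|\sum_\Z f\,\Lambda(m+\Lambda)^{-1}\mathbf 1_J\Big|\le C\sqrt{r/m}=o(r),
\]
and the lemma follows.
\end{proof}

We now return to the lattice $\ep\Tl$ and to the dynamics. The rest of this subsection does not use \eqref{GL}. Let $\Pi_\ep$ be the orthogonal projection onto $\dE V_\ep$ for $(\cdot,\cdot)_\ep$, let $P_\ep=\mathrm{Id}-\Pi_\ep$, and set $w_\delta=w+\delta\dot w$. Equation \eqref{flow} can be written in either of the forms
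\begin{equation}\label{ode}
\delta\,\dE\dot u=\delta P_\ep\dE\dot w-\Pi_\ep(\dE u-z),\qquad\qquad A=P_\ep(\dE w_\delta-z).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
Since $|\dE_xu-z_x|\le|\dE_xu|$, Gronwall's lemma bounds $u-w$ and its derivative on a bounded time interval in terms of the value of $u-w$ at any one time of the interval.

For an interior cell $x$ and $\alpha\in\{1,2,3\}$, call {\it walls} the hyperplanes $\{\langle\dE_xu,M_\alpha\rangle=j\gamma^2/2\}$, $j\in\Z$. The functionals $v\mapsto\langle\dE_xv,M_\alpha\rangle$ on $V_\ep$ are pairwise linearly independent. Indeed, $\dE_x$ is onto; each functional depends on all three vertices of $T_x$, because $M_\alpha$ is invertible; and two cells share at most one vertex. Hence the set $\Sigma$ of the pairs $(t,v)\in[0,\infty)\times V_\ep$ such that $w(t)+v$ lies on two walls is a countable union of manifolds of dimension $\dim V_\ep-1$.

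Nearest point maps are monotone. So, for two evolutions, \eqref{flow} gives
\[
\frac\delta2\frac{\mathrm d}{\mathrm dt}\|\dE(u-u')\|_\ep^2=-\|\dE(u-u')\|_\ep^2+(z-z',\dE(u-u'))_\ep\ge-\|\dE(u-u')\|_\ep^2 .
\]
Therefore the map $(t,u(t)-w(t))\mapsto u(0)$ is well defined on the set of points reached by evolutions, and is Lipschitz on its bounded subsets. The image of $\Sigma$ under this map is a null subset of $V_\ep$. If $u^0$ is outside it, no evolution starting from $u^0$ ever lies on two walls.

Consider such an evolution at a time $t_0$. If every non-soft cell has a unique nearest point, these points are constant near $t_0$. Otherwise exactly one non-soft cell $x$ has more than one nearest point, and it has exactly two, $z^0$ and $z^0+\zeta$, with $\zeta=\pm M_\alpha$. Near $t_0$ write $z_x=z^0+\chi(t)\zeta$ with $\chi\in\{0,1\}$, and set $y=\langle\dE_xu-z^0-\zeta/2,\zeta\rangle$. Then $\chi=1$ where $y>0$ and $\chi=0$ where $y<0$. By \eqref{ode},
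\[
\delta\dot y=g(t)+c_x\chi,\qquad g\text{ continuous},\qquad c_x=\langle(\Pi_\ep(\zeta\mathbf 1_x))_x,\zeta\rangle>0 .
\]
Exchanging the two nearest points replaces $g+c_x$ by $-g$, so we may assume that $g+c_x>0$ near $t_0$. Then $y$ stays positive once it is positive. Also $\chi=0$ a.e.\ on $\{y=0\}$, since $\dot y=0$ a.e.\ on this set. Thus $\chi$ has at most one jump near $t_0$, and the evolution is simple.

The same analysis gives existence. An evolution starting from $u^0$ and defined up to $t_0\ge0$ can be continued beyond $t_0$ by solving \eqref{ode} with the non-soft components of $z$ frozen, taking $\chi=1$ in the second case. By the a priori bound, a maximal evolution is global.
\end{proof}

We conclude this subsection with the dynamic estimate.

\begin{lemma}\label{lm:diss}
Assume that $h\to\infty$. There are numbers $\sigma^\ep_P\to\sigma_P$ such that every simple evolution satisfies, for every $t\ge0$,
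\begin{align}
\frac12\|A(t)\|_\ep^2+\sigma_P^\ep\,\ep^2N(t)&\le\frac12\|A(0)\|_\ep^2+\int_0^t(A,\dE\dot w_\delta)_\ep\ud s,\label{edi}\\
\E_\ep(u(t))+\delta\int_0^t\|\dE\dot u\|_\ep^2\ud s&=\E_\ep(u(0))+\int_0^t(A,\dE\dot w)_\ep\ud s .\label{visc}
\end{align}
\end{lemma}

\begin{proof}
Between jumps, $\dot z$ is supported on the soft cells. There $z_x$ is the orthogonal projection of $\dE_xu$ onto a line, so that $\langle\dE_xu-z_x,\dot z_x\rangle=0$ and $\langle A_x,\dot z_x\rangle=\delta|\dot z_x|^2$. By \eqref{flow} and \eqref{ode},
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\E_\ep(u)&=(A-\delta\,\dE\dot u,\dE\dot u)_\ep=(A,\dE\dot w)_\ep-\delta\|\dE\dot u\|_\ep^2,\\
\frac{\mathrm d}{\mathrm dt}\frac12\|A\|_\ep^2&=(A,\dE\dot w_\delta-\dot z)_\ep\le(A,\dE\dot w_\delta)_\ep .
\end{align*}
Since $\E_\ep(u(t))$ is continuous, \eqref{visc} follows.

Suppose that at time $t_1$ the value $z_x$ jumps from $z^-_x$ to $z_x^-+\zeta$. The function $\langle\dE_xu-z_x^-,\zeta\rangle$ is at most $\frac12|\zeta|^2$ just before $t_1$ and equals $\frac12|\zeta|^2$ at $t_1$. Its left derivative at $t_1$ is thus nonnegative, and the left limit $A^-$ of $A$ satisfies $\langle A_x^-,\zeta\rangle\ge\frac12|\zeta|^2$. By \eqref{ode} we have $A^+=A^--P_\ep(\zeta\mathbf 1_x)$ and $P_\ep A^-=A^-$. Therefore
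\[
\frac12\|A^-\|_\ep^2-\frac12\|A^+\|_\ep^2=(A^-,\zeta\mathbf 1_x)_\ep-\frac12\|P_\ep(\zeta\mathbf 1_x)\|_\ep^2\ge\frac12\|\Pi_\ep(\zeta\mathbf 1_x)\|_\ep^2 .
\]
Since $x$ is interior, $V_\ep$ contains all displacements supported within distance $\ep h$ of $\ep x$. After translating and rescaling, the projections onto the strains of these displacements converge strongly to $\mathrm{Id}-P$ as $h\to\infty$. By Lemma \ref{lm:kernel} and symmetry, $\|(\mathrm{Id}-P)(\zeta\mathbf 1_0)\|_{\ell^2}^2=\gamma^2(1-\kappa)$. Hence, uniformly in $x$ and $\zeta$,
\[
\frac12\|\Pi_\ep(\zeta\mathbf 1_x)\|_\ep^2\ge\frac{\ep^2}{2\gamma}\gamma^2(1-\kappa-o(1))=(\sigma_P-o(1))\ep^2,
\]
which proves \eqref{edi}.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

We write $p_\ep(t)=z_\ep(t)-z_\ep(0)$ and $Y_\ep=\delta\,\dE\dot u_\ep$. By \eqref{flow} we have $(A_\ep,Y_\ep)_\ep=\delta(A_\ep,\dE\dot w)_\ep$, so that
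\begin{equation}\label{pyth}
2\E_\ep(u_\ep)=\|A_\ep\|_\ep^2+\|Y_\ep\|_\ep^2-2\delta(A_\ep,\dE\dot w)_\ep .
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}(i)]
By \eqref{pyth}, $\|A_\ep(0)\|_\ep\to0$. Lemma \ref{lm:diss} and Gronwall's lemma then give
\begin{equation}\label{apriori}
\|A_\ep(t)\|_\ep\le C,\qquad\ep^2N_\ep(t)\le C,\qquad\int_0^t\|Y_\ep\|_\ep^2\ud s\le C\delta .
\end{equation}
Split $p_\ep=p'_\ep+p''_\ep$, where $p''_\ep$ is the restriction to the soft cells. The variation of $p'_\ep$ on $[0,t]$, as a map into $L^1$, is $\ep^2N_\ep(t)$. By Helly's theorem, along a subsequence $p'_\ep(t)\weakstar p(t)$ for every $t$, with $p(t)$ trace free. Since $H(\pm M_\alpha)\le\gamma\sigma_P$ and each rhombus has area $\ep^2/\gamma$, lower semicontinuity yields
\begin{equation}\label{lscD}
\DD(p;0,t)\le\liminf_{\ep\to0}\sigma_P\,\ep^2N_\ep(t).
\end{equation}

We show that the soft cells do not contribute. Fix $t$ and let $B=A_\ep(t)-A_\ep(0)$, so that $B+p_\ep(t)$ is the strain of a displacement. Take a source containing a soft cell, say of direction $e_1$. Let $I$ be the set of cells of its glide line within distance $\ell/2$ of its center. By \eqref{GL}, on $I+Q_2$ the field $p_\ep(t)$ vanishes off this line and is a multiple of $M_1$ on it. By Lemma \ref{lm:reg}(a), its oscillation on $I$ is at most $C\sum_{I+Q_2}|B|$. Comparing with its mean on $I\setminus\Sc_1$, we get
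\[
\sum_I|p''_\ep(t)|\le\frac{CR}\ell\sum_I|p'_\ep(t)|+CR\sum_{I+Q_2}|B| .
\]
The neighborhoods $I+Q_2$ of different sources are disjoint, and contain at most $C/(\ep^2h)$ cells in all. By the Cauchy--Schwarz inequality, \eqref{apriori} and \eqref{scales},
\[
\|p_\ep''(t)\|_{L^1}\le C\Big(\frac R\ell+\frac R{\sqrt h}\Big)\to0 .
\]
Thus $p_\ep(t)\weakstar p(t)$.

Next, let $v_\ep=u_\ep(t)+\delta\dot u_\ep(t)-u_\ep(0)-w_\delta(t)\in V_\ep$. On $X_\ep$ we have
\[
\dE v_\ep=A_\ep(t)+p_\ep(t)-\dE w_\delta(t)-\big(\dE u_\ep(0)-z_\ep(0)\big),
\]
where the last term tends to zero in $L^2$. So $\dE v_\ep$ is bounded in $L^1$. On every lattice triangle, upward or downward, $E\tilde v_\ep\,\xi_\alpha\cdot\xi_\alpha$ is the elongation of the side parallel to $\xi_\alpha$, and each bond is a side of two triangles. Hence $E\tilde v_\ep$ is bounded in $L^1$, and $E\tilde v_\ep-\dE v_\ep\to0$ in distributions. By compactness in $BD$, along a further subsequence $\tilde v_\ep\to v$ in $L^1(\R^2)$ and $A_\ep(t)\rightharpoonup e(t)$ in $L^2$. Here $v=0$ outside $\Omega$ and \eqref{ext} holds. So $(u(t),e(t),p(t))\in\Ad(w(t))$ with $u(t)=v+w(t)$. Testing \eqref{flow} with functions in $C_c^\infty(\Omega;\R^2)$ shows that $\sigma(t)=\C e(t)$ is divergence free.

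These conditions determine $v$ and $e(t)$ from $p(t)$. Indeed, by \eqref{ext} and Korn's inequality, the difference of two limits $v$ belongs to $H^1_0(\Omega;\R^2)$, and it solves the homogeneous Lam\'e system. Hence no further subsequence is needed, and (i) is proved. The limit vanishes at $t=0$. By dominated convergence in \eqref{edi}, we also obtain
\begin{equation}\label{upper}
\limsup_{\ep\to0}\Big(\frac12\|A_\ep(t)\|_\ep^2+\sigma_P\,\ep^2N_\ep(t)\Big)\le\WW(t).
\end{equation}
Together with \eqref{lscD}, this gives $\QQ(e(t))+\DD(p;0,t)\le\WW(t)$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(ii)]
By \eqref{apriori} and \eqref{scales}, along a further subsequence
\begin{equation}\label{goodt}
hr\,\|Y_\ep(t)\|_\ep^2\to0\qquad\text{for a.e. }t .
\end{equation}

{\it Step 1: $\sigma(t)$ is admissible at these times.} Fix such a $t$. By symmetry it suffices to prove that $|\sigma_{12}(t)|\le\sigma_P$. Let $0\le\varphi\in C_c^\infty(\Omega)$, and write $\varphi_x=\varphi(\ep x)$, $\tau_x=\tau_x(A_\ep(t))$ and $Y=Y_\ep(t)$. Since $\ep h\to0$, all cells considered below are interior. As $z_x$ is a nearest point, \eqref{GL} gives
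\begin{equation}\label{pointwise}
|\tau_x|\le\tfrac12+|Y_x|\ \text{ on }\G_1,\qquad|\tau_x|\le|Y_x|\ \text{ on }\Sc_1 .
\end{equation}
Moreover $\ep^2h\sum_{\G_1\cap X_\ep}|Y_x|\le C\sqrt h\,\|Y\|_\ep\to0$.

Let $(s_q)_{q\in\Z}$ be $h$-periodic, with $s_q=q$ for $1\le q\le h$. For $x=ie_1+q\nu$ set $v(\ep x)=\ep s_q\varphi_xe_1$. Then
\[
\dE_xv=\big(1-h\mathbf 1_{\G_1}(x)\big)\varphi_xM_1+O(\ep h).
\]
Testing \eqref{flow} with $v$, and using that $A_\ep(t)\rightharpoonup e(t)$, we obtain
\begin{equation}\label{trace}
\int_\Omega\varphi\,\sigma_{12}(t)\ud x=\lim_{\ep\to0}\ep^2\sum_x\varphi_x\tau_x=\lim_{\ep\to0}\ep^2h\sum_{x\in\G_1}\varphi_x\tau_x .
\end{equation}

Fix $L$ and $\eta$ as in Lemma \ref{lm:yield}. Partition $\G_1$ into segments $x_0+Je_1$, and keep those on which $\varphi_x$ does not vanish identically. The boxes $x_0+Q_r$ have bounded overlap. Call a segment {\it good} if
\[
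\dist(x_0,h\Tl)>2r,\qquad\sum_{x_0+Q_r}|A_\ep(t)|^2\le Lhr,\qquad\max_{x_0+Q_r}|Y|\le\eta .
\]
For a good segment the box meets no other glide line. By \eqref{GL}, \eqref{flow} and \eqref{pointwise}, Lemma \ref{lm:yield} applies to it, and the mean of $\tau_x$ on the segment is at most $\theta+2\eta$ in modulus. By \eqref{apriori}, the number of the other segments is at most
\[
\frac C{\ep^2h^2}+\frac C{L\ep^2hr}+\frac{C\|Y\|_\ep^2}{\eta^2\ep^2}.
\]
Each has at most $r$ cells. By \eqref{pointwise} and \eqref{goodt}, their contribution to the last expression in \eqref{trace} is at most $C/L+o(1)$. Finally, $\varphi_x$ oscillates by $O(\ep r)$ on each segment, and $\ep^2h\sum_{\G_1}\varphi_x\to\gamma\int_\Omega\varphi\ud x$. We conclude that
\[
\Big|\int_\Omega\varphi\,\sigma_{12}(t)\ud x\Big|\le\gamma(\theta+2\eta)\int_\Omega\varphi\ud x+\frac CL .
\]
Letting $L\to\infty$ and $\eta\to0$ gives $|\sigma_{12}(t)|\le\gamma\theta=\sigma_P$ a.e.\ in $\Omega$.

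{\it Step 2: energy balance.} Fix $t>0$ and $k\in\N$. For $0<s<t/k$, consider the partition of $[0,t]$ with interior nodes $s+jt/k$, $0\le j<k$. For a.e.\ $s$ the stress is admissible at all these nodes, and so is $\sigma(0)=0$. Summing \eqref{dual} over the partition, we get
\[
\QQ(e(t))+\DD(p;0,t)\ge\frac tk\sum_{j=0}^{k-1}\int_\Omega(\sigma:E\dot w)\Big(s+\frac{jt}k\Big)\ud x-\frac Ck .
\]
The average in $s$ of the right-hand side is $\WW(t)-C/k$. Letting $k\to\infty$ and recalling the opposite inequality from part (i), we obtain \eqref{bal} for every $t$.

{\it Step 3: stability at every time.} If $s<t$ and $\sigma(s)$ is admissible, then \eqref{dual} and \eqref{bal} give
\begin{equation}\label{holder}
\QQ(e(t)-e(s))\le\WW(t)-\WW(s)-\int_\Omega\sigma(s):(Ew(t)-Ew(s))\ud x\le C(t-s).
\end{equation}
Hence every $\sigma(t)$ is an $L^2$ limit of admissible stresses, and is admissible. This proves \eqref{stab}.
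\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(iii)]
It suffices to argue along a subsequence satisfying \eqref{goodt}, since one can be extracted from any subsequence. The two terms in \eqref{upper} have lower limits at least $\QQ(e(t))$ and $\DD(p;0,t)$, whose sum is $\WW(t)$. So both converge to these values. In particular $A_\ep(t)\to e(t)$ in $L^2$ for every $t$.

By \eqref{visc}, \eqref{pyth} and \eqref{bal}, for every $t$
\begin{equation}\label{last}
\frac12\|Y_\ep(t)\|_\ep^2+\delta\int_0^t\|\dE\dot u_\ep\|_\ep^2\ud s\to\WW(t)-\QQ(e(t))=\DD(p;0,t).
\end{equation}
By \eqref{goodt}, the second term alone converges to $\DD(p;0,t)$ for a.e.\ $t$. This term is nondecreasing in $t$, and the limit is continuous by \eqref{holder}. Hence the convergence holds for every $t$, which proves \eqref{dissconv}. Now \eqref{last} gives $\|Y_\ep(t)\|_\ep\to0$ for every $t$, so that $\dE u_\ep(t)-z_\ep(t)\to e(t)$ in $L^2$. By Korn's inequality, the interpolation of $\delta(\dot u_\ep(t)-\dot w(t))\in V_\ep$ tends to zero in $L^2$. The convergence of the displacements then follows from that of $\tilde v_\ep$ in part (i).

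Finally, by Theorem \ref{thmcont}(ii) and \eqref{bal}, neither $e(t)$ nor $\DD(p;0,t)$ depends on the subsequence.
\end{proof}

\section{The role of glide lines and sources}\label{sc:final}

Theorem \ref{mainthm} fails without sources. Suppose that no cell is soft and that $w(t,x)=tx_2e_1$. Then $u=w$, $z=0$ solves \eqref{flow} until the shear stress reaches $\gamma/2=1/\sqrt3>\sigma_P$. On any shorter time interval, the evolutions starting from sufficiently small data do not slip either.

On the other hand, the lower bound on the yield stress needs no structure. In particular, it holds for the lattice in which every interior cell has $Z_x=\mathcal L$.

\begin{proposition}
In place of \eqref{scales} and \eqref{GL}, assume only that $h\to\infty$, $\delta\to0$ and no cell is soft. Let $(u_\ep,z_\ep)$ be simple evolutions with $\E_\ep(u_\ep(0))\to0$. Let $u^{\rm el}(t)$ solve the Lam\'e system with boundary datum $w(t)$, and suppose that $\sigma^{\rm el}(t)=\C Eu^{\rm el}(t)$ takes values in $K$ for $t\le T$. Then $\C A_\ep(t)\to\sigma^{\rm el}(t)$ in $L^2(\Omega)$ and $\ep^2N_\ep(t)\to0$ for every $t\le T$.
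\end{proposition}

\begin{proof}
The proof of Theorem \ref{mainthm}(i) applies, with $p''_\ep=0$. Let $(u,e,p)$ be a limit and set $\bar e=e-Eu^{\rm el}$, so that $(u-u^{\rm el},\bar e,p)\in\Ad(0)$. Since $\operatorname{Div}\sigma=0$, we may replace $w$ by $u^{\rm el}$ in $\WW$. The inequality $\QQ(e(t))+\DD(p;0,t)\le\WW(t)$ becomes
\[
\QQ(\bar e(t))+\DD(p;0,t)\le\int_0^t\!\!\int_\Omega\dot\sigma^{\rm el}:\bar e\ud x\ud s-\int_\Omega\sigma^{\rm el}(t):\bar e(t)\ud x .
\]
By Theorem \ref{thmcont}(i), on any partition of $[0,t]$ we have
\[
-\int_\Omega\sigma^{\rm el}(t_j):(\bar e(t_j)-\bar e(t_{j-1}))\ud x\le\HH(p(t_j)-p(t_{j-1})).
\]
We sum by parts and average over shifted partitions, as in Step 2 of the proof of Theorem \ref{mainthm}(ii). This shows that the right-hand side of the first inequality is at most $\DD(p;0,t)$. Hence $\bar e=0$ on $[0,T]$ and $\WW(t)=\QQ(e(t))$. The conclusion follows from \eqref{upper}.
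\end{proof}

The elastic layers in \eqref{GL} prevent dislocations of nearby rows from obstructing the glide lines. It remains open whether a crystal with sources but without these layers still converges to perfect plasticity, or hardens. Our argument also uses in an essential way that the energy is piecewise quadratic and that the viscosity is proportional to the stiffness: these two facts give the formula for $A$ in \eqref{ode}, on which Lemma \ref{lm:diss} is based. Smooth periodic potentials and three-dimensional lattices are not covered.

\end{document}
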